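\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bs}{{\bf S}}
\newcommand{\bb}{{\bf B}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf OPTIMAL STRONG APPROXIMATION OF RANDOM WALKS}
\smallskip
\centerline{\Large\bf ON A SPIDER, WITH LOCAL AND OCCUPATION TIMES}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\newline
We couple the simple random walk on a spider with Walsh's Brownian motion so that their distance at time $n$ is $O(\log n)$ almost surely, for arbitrary leg probabilities. The previous bound was of order larger than $n^{1/4}$. The same coupling approximates all local times within $O(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4})$ and the occupation times of the legs within $O((n\log\log n)^{1/2})$. No coupling can improve any one of these three rates.

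\section{Introduction}

Glue $N$ copies of $[0,\infty)$ together at their origins. The resulting space ${\bf SP}(N)$ is the spider, the common point $\bo$ is its body, and the $N$ open half lines are its legs. We write $(x,j)$ for the point at height $x$ on leg $j$, $|u|$ for the height of a point $u$, and $|u-v|$ for the distance measured along the legs.

Fix probabilities $p_1,\ldots,p_N$ with sum 1. The spider walk $\bs_n$ starts at $\bo$. From the body it steps to $(1,j)$ with probability $p_j$, and on a leg it steps up or down with probability $1/2$ each. The Brownian spider $\bb(t)$ (Walsh \cite{W}, Barlow et al.\ \cite{BPY}) is a reflected Brownian motion from zero whose excursions are sent, independently, to leg $j$ with probability $p_j$. For $N=2$ these are the skew random walk and the skew Brownian motion.

Let $\xi,\eta$ be the local times of $\bs,\bb$, and $T,Z$ their occupation times of the legs (see Sections 3 and 4). Put
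$$\phi_n=(n\log\log n)^{1/2},\qquad\text{so that}\qquad(\phi_n\log n)^{1/2}=n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}.$$
Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz obtained the following by Skorokhod embedding.

\begin{thm}[\cite{C1}, and Theorems 2.4 and 3.1 of \cite{C2}]
There is a coupling of $\bs$ and $\bb$ for which, almost surely and for every $\varepsilon>0$,
$$|\bs_n-\bb(n)|+\sup_u|\xi(u,n)-\eta(u,n)|=O((\phi_n\log n)^{1/2}),\qquad\max_j|T(j,n)-Z(j,n)|=O(n^{3/4+\varepsilon}).$$
Here $u$ runs over the points of integer height.
\end{thm}

Later work has treated more general models. Pavlyukevich and Pilipenko \cite{PP} prove weak convergence of perturbed walks to $\bb$. Anagnostakis \cite{A} proves Wasserstein bounds for diffusions on metric graphs, which in our scaling correspond to an error $n^{1/4+\varepsilon}$. To our knowledge the exponent $1/4$ has been improved only for the reflected and the symmetric walk, where the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} gives $O(\log n)$. That theorem does not transfer to the spider directly. Of two nearby paths, one may touch zero between two high excursions while the other does not, and then only the first can change legs.

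In this paper we construct one coupling with error $O(\log n)$ for the paths (Theorem 2.1), $O((\phi_n\log n)^{1/2})$ for the local times (Theorem 3.1) and $O(\phi_n)$ for the occupation times (Theorem 4.1). Each rate is best possible among all couplings (Theorems 2.2, 3.2 and 4.1). The letters $c,C$ denote positive constants that may change from line to line.

\section{Strong approximation}

\begin{thm}
For any $N$ and $p_1,\ldots,p_N$, the processes $\bs$ and $\bb$ can be defined on one probability space so that, as $n\to\infty$,
$$\max_{k\le n}|\bs_k-\bb(k)|=O(\log n)\quad a.s.$$
\end{thm}

We first replace $\bs$ and $\bb$ by two lazy walks on the same lattice. We then couple the return times of these walks, and finally their excursions. The last two steps use the dyadic quantile method of \cite{KMT}; for its application to unconstrained bridges see Lawler and Trujillo Ferreras \cite{LT} and Dimitrov and Wu \cite{DW}.

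\subsection{Two lazy walks}

For $r=2,3$, the $r$-lazy walk starts at $\bo$ and is updated at the positive times of the grid $\bz/r$. With probability $1/r$ it makes a step of the spider walk, and otherwise it stays put. Its paths are right continuous and constant between grid times. We write $X$ for the 2-lazy and $Y$ for the 3-lazy walk. With $u/2$ denoting the point on the same leg at half the height of $u$, we may take
\begin{equation}\label{XS}
X(t)=\bs_{4t}/2,\qquad t=0,\tfrac12,1,\ldots
\end{equation}
Correspondingly, $\tilde\bb(t)=\bb(4t)/2$ is a Brownian spider.

Let $\Theta_0=0$, and let $\Theta_{k+1}$ be the first time after $\Theta_k$ at which $\tilde\bb$ is at distance 1 from $\tilde\bb(\Theta_k)$. Let $\Theta'_0=0$, and let $\Theta'_k$ be the time of the $k$-th jump of $Y$.

\begin{lemma}
$Y$ and $\tilde\bb$ can be coupled so that $Y(\Theta'_k)=\tilde\bb(\Theta_k)$ for all $k$ and $\Theta_k-\Theta'_k=O(\log k)$ a.s. In this coupling $|Y(t)-\tilde\bb(t)|=O(\log t)$ a.s.
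\end{lemma}

\pf{Proof} The skeletons $Y(\Theta_k')$ and $\tilde\bb(\Theta_k)$ are spider walks. In both cases the time increments are i.i.d.\ and independent of the skeleton. For $\tilde\bb$ they have Laplace transform $1/\cosh\sqrt{2\lambda}$, and for $Y$ they are one third of a geometric variable with parameter $1/3$. Both laws have mean 1 and variance $2/3$.

By \cite{KMT}, centered partial sums of i.i.d.\ variables with variance $\sigma^2$ and a moment generating function finite near zero can be coupled with $\sigma W(k)$, where $W$ is a Wiener process, with error $O(\log k)$ a.s. Couple both time sequences with the same $W$, take a common skeleton independent of them, and sample $\tilde\bb$ from its conditional law. For the last assertion note that $\Theta_{k+1}-\Theta_k=O(\log k)$ a.s., and that $Y$ makes at most three steps per unit time. \eop

It remains to couple $X$ with $Y$. The height of the $r$-lazy walk is distributed as $|S_r|$, where $S_r$ is the corresponding symmetric lazy walk on $\bz$. Hoeffding's maximal inequality gives
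\begin{equation}\label{hoef}
\bp\Big(\max_{s\le t}|S_r(s)|\ge y\Big)\le2e^{-y^2/(6t)}.
\end{equation}

A {\it bridge} from $a\ge1$ to $b\ge1$ of duration $t$ will mean $a+S_r$ on $[0,t]$, conditioned to stay positive and to end at $b$. The probability of the conditioning event is denoted by $q_t(a,b)$. The lazy walk is a concatenation of i.i.d.\ {\it cycles}. A cycle consists of a sojourn at the body, a bridge from 1 to 1 on an independently chosen leg, and a final stay of length $1/r$ at height 1.

\subsection{Local limit theorems}

Let $\rho_k$ be the duration of $k$ cycles, and let $\tau_y$ be an independent copy of the hitting time of $y$ by $S_r$. Put
$$P_{k,y}(t)=\bp(\rho_k-k+\tau_y=t),\qquad\varphi_t(x)=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}},\qquad f_\ell(t)=\frac\ell t\,\varphi_t(\ell).$$

\begin{lemma}
There is $\varepsilon_0>0$ such that for integers $k,y\ge0$ and $t\in\bz/r$ with $1\le\ell:=k+y\le\varepsilon_0t$,
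$$rP_{k,y}(t)=f_\ell(t)\exp\{tH(\ell/t)+O(1/t+\ell^2/t^2)\}.$$
The function $H$ depends only on $r$ and $k/\ell$, and $|H^{(i)}(u)|\le Cu^{4-i}$ for $i=0,1,2$.
\end{lemma}

\pf{Proof} Let $\psi(\theta)=1+(\cosh\theta-1)/r$. For $\theta>0$ the generating function of $r(\rho_k+\tau_y)$ at the point $1/\psi(\theta)$ equals $e^{-\ell\theta}\cosh^{-k}\theta$. Indeed, each passage over a unit distance contributes $e^{-\theta}$, and each sojourn $1/\cosh\theta$. Near zero, $1/\psi$ is a conformal function of $e^{-\theta}$. Cauchy's formula for the derivative of the generating function therefore gives
$$r(t+k)P_{k,y}(t)=\frac1{2\pi i}\int_{x-i\pi}^{x+i\pi}\psi(\theta)^{r(t+k)}e^{-\ell\theta}\,\frac{\ell+k\tanh\theta}{\cosh^k\theta}\,d\theta$$
for large $x$, and hence by periodicity for every $x>0$.

Put $u=\ell/t$. Near $\theta=0$ the integrand is $e^{t\Psi(\theta)}(\ell+k\tanh\theta)$, where
$$\Psi(\theta)=r\log\psi-u\theta+(k/\ell)\,u\,(r\log\psi-\log\cosh\theta)=\theta^2/2-u\theta+O(\theta^4)$$
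is analytic in $\theta$, $u$ and $k/\ell$. There is a real critical point $\theta_*=u+O(u^3)$, with $\Psi''(\theta_*)=1+O(u^2)$. The function $H(u):=\Psi(\theta_*)+u^2/2$ is analytic and $O(u^4)$, uniformly in $k/\ell$.

Take $x=\theta_*$, and let the contour pass to the right of the poles $\pm i\pi/2$ at a small fixed distance. We have $|\psi(is)|<1$ for $0<|s|\le\pi$. So, if $\varepsilon_0$ is small, the part of the contour outside a fixed small neighbourhood of 0 contributes at most $C^\ell e^{-ct}$, which is exponentially smaller than $e^{-u^2t}$. On the remaining part Laplace's method gives, uniformly,
$$(2\pi t\Psi''(\theta_*))^{-1/2}e^{t\Psi(\theta_*)}(\ell+k\tanh\theta_*)(1+O(1/t)).$$
Finally, $\ell+k\tanh\theta_*=(t+k)u(1+O(u^2))$. \eop

We shall use the following observation twice. If $v\ge0$ is a random variable with $\bp(v>z)\le e^{-z/2}$ for $z\ge0$, then
\begin{equation}\label{avg}
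|\omega|\le\alpha+\min\{v/4,\ \beta(1+v)^3\}\quad\text{implies}\quad|\log\be e^\omega|\le\alpha+C\beta.
\end{equation}
The lower bound is Jensen's inequality, and the upper bound follows from $e^x\le1+xe^x$.

\begin{lemma}
Let $\bar q_t(a,b)=\varphi_t(a-b)(1-e^{-2ab/t})$ and $d=|a-b|$. If $(d+1)/t$ is small enough, then, with the function $H$ that belongs to $k=0$,
$$q_t(a,b)=\bar q_t(a,b)\exp\{tH(d/t)+O(1/t+d^2/t^2)\}\ge ct^{-3/2}e^{-d^2/t}.$$
\end{lemma}

\pf{Proof} By reflection, $q_t(a,b)=\bp(S_r(t)=d)-\bp(S_r(t)=a+b)$. Also
\begin{equation}\label{hit}
q_t(1,y)=q_t(y,1)=2rP_{0,y}(t+1/r).
\end{equation}
Thus $q_t(a,b)=\sum_yq_t(y,1)$, the sum being over $y=d+1,d+3,\ldots,a+b-1$. The same identity holds for $\bar q$.

Fix a small $\varepsilon_1$. In both sums the terms with $y>\varepsilon_1t$ add up to $O(e^{-ct})$. This is negligible when $(d+1)/t$ is much smaller than $\varepsilon_1$. For the other terms, Lemma 2.2 and the formula $\bar q_t(y,1)=2\varphi_t(y)e^{-1/(2t)}\sinh(y/t)$ give
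$$q_t(y,1)=\bar q_t(y,1)e^{tH(d/t)+\omega},\qquad|\omega|\le C\Big(\frac1t+\frac{y^2}{t^2}\Big)(1+v),\qquad v=\frac{(y-1)^2-d^2}t.$$
With $\beta=1/t+d^2/t^2$ we have $|\omega|\le C\beta(1+v)^2$, and also $|\omega|\le v/4$ when $v\ge1$. Choose $y$ with probability proportional to $\bar q_t(y,1)=\varphi_t(y-1)-\varphi_t(y+1)$. Telescoping shows that $\bp(v>z)\le e^{-z/2}$, and (\ref{avg}) finishes the proof. \eop

\subsection{Quantile inequalities}

We compare the durations of cycles with stable variables of density $f_k$. For $0<y<t$ let $\gamma(y)=k(2y-t)/\sqrt{ty(t-y)}$ and $\bar F(y)=\Phi(\gamma(y))$, where $\Phi$ is the standard normal distribution function. Direct calculation gives
\begin{equation}\label{gam}
\gamma(y)^2=\frac{k^2}y+\frac{k^2}{t-y}-\frac{4k^2}t,\qquad\gamma'(y)=\frac k2\Big(\frac t{y(t-y)}\Big)^{3/2},\qquad\bar F'(y)=\frac{f_k(y)f_k(t-y)}{f_{2k}(t)}.
\end{equation}
So $\bar F$ is the distribution function of one of two independent stable variables, given that their sum is $t$. This Gaussian representation is known; cf.\ Aldous and Pitman \cite{AP}. The $u$-quantile of $\bar F$ is
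$$\bar Q_k(t,u)=t(1+w)/2,\qquad w=g/\sqrt{g^2+4k^2/t},\qquad g=\Phi^{-1}(u),$$
and its derivative in $t$ is $\frac12+\frac34w-\frac14w^3$. Put $\bar Q_k(t,u)=t/2$ for $t\le0$. Then
\begin{equation}\label{slope}
0\le\bar Q_k(t',u)-\bar Q_k(t,u)\le t'-t\qquad\text{for }t\le t'.
\end{equation}

\begin{lemma}
Let $0<u<1$, and let $s$ be the $u$-quantile of $\rho_k-k$ given $\rho_{2k}-2k=t$. Then
$$|s-\bar Q_k(t,u)|\le C\Big(1+\frac{k^2}{s+k}+\frac{k^2}{t-s+k}\Big).$$
The unconditional $u$-quantile $s$ of $\rho_k-k$ is within $C(1+k^2/(s+k))$ of the $u$-quantile of $f_k$.
\end{lemma}

\pf{Proof} Fix a small $\varepsilon_1$, and then a much smaller $\varepsilon$. The first claim is trivial for $t\le8k/\varepsilon$, so let $t>8k/\varepsilon$. Spread each atom of the conditional law uniformly over the interval of length $1/r$ centered at it. This moves quantiles by less than 1. The resulting distribution function $F$ is, like $\bar F$, symmetric about $t/2$. We show that
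\begin{equation}\label{cdf}
\bar F(s-h)\le F(s)\le\bar F(s+h),\qquad h=C(1+k^2/s),\qquad k/\varepsilon\le s\le t/2.
\end{equation}
By monotonicity these inequalities extend to $-k\le s<k/\varepsilon$ with $h=O(k)$, and symmetry then gives the first claim. The second follows on letting $t\to\infty$, because $P_{k,0}(t-s)/P_{2k,0}(t)\to1/2$ and $2\bar F(y)\to\int_0^yf_k$.

The constants in the rest of the proof do not depend on $\varepsilon$. For $y\le3t/4$ we have $\gamma(y)^2\le k^2/y$ and $\gamma'(y)\asymp ky^{-3/2}$. Put $y_0=k/\varepsilon_1$. We claim that
\begin{equation}\label{dens}
F'(y)=\bar F'(y)e^{\omega(y)},\qquad|\omega(y)|\le C(1/y+k^2/y^2)(1+\gamma(y)^2),\qquad y_0\le y\le t/2.
\end{equation}
At grid points this follows from Lemma 2.2, where the terms involving $H$ add up to $\chi(y)+\chi(t-y)-2\chi(t/2)$ with $\chi(x)=xH(k/x)$. On $[y,t-y]$ we have $|\chi''(x)|\le C(k/y)^2(k^2/x)''$, so by (\ref{gam}) this second difference is $O(k^2\gamma(y)^2/y^2)$. Between grid points use $|(\log\bar F')'|\le C(1/y+k^2/y^2)$.

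Suppose first that $s\ge k^2$. Integrating (\ref{dens}) over $[s,t/2]$ gives
$$|F(s)-\bar F(s)|\le C|\gamma(s)|/s\le Cks^{-3/2}.$$
Since $\bar F'\ge cks^{-3/2}$ on $[s/2,3s/2]$ and $s\ge1/\varepsilon$, we obtain (\ref{cdf}).

Suppose now that $s<k^2$. Put $g=\gamma(s)\le0$ and $\beta=k^2/s^2$, so that $k^{-2}\le\beta\le\varepsilon^2$. By (\ref{hoef}) and Lemma 2.2,
$$F(y_0)+\bar F(y_0)\le Ce^{-c\varepsilon_1k+Ck^2/t}\le C\beta\bar F(s),$$
where the last step uses $\bar F(s)\ge ce^{-\varepsilon k}$. For $y_0\le y\le s$ let $v=\gamma(y)^2-g^2$. If $y\ge s/4$, then $|\omega|\le C\beta(1+g^2+v)$. If $y<s/4$, then $v\ge k^2/(2y)\ge s/(2y)$, and hence
$$|\omega|\le Ck^2v/y^2\le\min\{v/4,\ C\beta v^3\}.$$
Under the law $\bar F$ conditioned on $[y_0,s]$ we have $\bp(v>z)\le e^{-z/2}$, because $e^{x^2/2}\Phi(-x)$ decreases. Thus (\ref{avg}) yields $F(s)=\Phi(g)\exp\{O(\beta(1+g^2))\}$.

As $\Phi'(x)/\Phi(x)\ge c(1+|x|)$ for $x\le1$, the value $F(s)$ lies between the two numbers $\Phi(g\pm C\beta(1+|g|))$. Since $\gamma'\ge cks^{-3/2}$ on $[s/2,3s/2]$, this corresponds to a shift of $s$ by at most $Cks^{-1/2}(1+|g|)\le Ck^2/s\le s/2$. This proves (\ref{cdf}). \eop

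We turn to bridges. For a fixed integer time $s$, let $Q_r(a,b,t;u)$ be the $u$-quantile of the height at time $s$ of the $r$-lazy bridge from $a$ to $b$ of duration $t$. Whenever both bridges exist,
\begin{equation}\label{mono}
|Q_3(a,b,t;u)-Q_3(a',b',t;u)|\le D:=\max(|a-a'|,|b-b'|).
\end{equation}
This is the usual monotonicity of bridges above a floor (cf.\ Corwin and Hammond \cite{CH}). Holley's criterion \cite{H}, in the form of \cite{AD} which allows zero weights, says that $\mu'$ dominates $\mu$ stochastically on a finite distributive lattice if $\mu'(\pi\vee\pi')\mu(\pi\wedge\pi')\ge\mu(\pi)\mu'(\pi')$ for all $\pi,\pi'$. The step distribution is log-concave, so this holds for two bridge laws when $\mu'$ has higher endpoints and a higher floor. Raising $(a',b')$ to $(a+D,b+D)$, and the floor from 0 to $D$, gives (\ref{mono}).

\begin{lemma}
There is $c_0>0$ with the following property. Let $t\in\bz/2$, $t'\in\bz/3$, $m=\min(t,t')\ge2$ and $s=\lfloor m/2\rfloor$. Assume that
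$$\log m\le L\le c_0m,\qquad|t-t'|\le L,\qquad|a-b|\le\sqrt{mL}.$$
For $U$ uniform on $(0,1)$ put $z_2=Q_2(a,b,t;U)$ and $z_3=Q_3(a,b,t';U)$.

{\rm(i)} If $e^{-L}\le U\le1-e^{-L}$, then $|z_2-z_3|\le C(1+L^{3/2}m^{-1/2})$.

{\rm(ii)} If $\bp(z_2=z)\ge e^{-L}$, then $\bp(z_3\ne z\mid z_2=z)\le CL^{5/2}m^{-1/2}$.
\end{lemma}

\pf{Proof} Let $\mu_r$ be the law of $z_r$, and let $W$ be the set of integers $z\ge1$ with $|z-a|\le A\sqrt{mL}$. By (\ref{hoef}) and the lower bound in Lemma 2.3, we have $\mu_r(W^c)\le e^{-3L}$ for a large absolute constant $A$. If $c_0$ is small, Lemma 2.3 shows that on $W$
\begin{equation}\label{munu}
\mu_r(z)=\nu_r(z)e^{O(L/m)},
\end{equation}
where $\nu_r$ is the probability on $W$ proportional to $e^{-V+\chi_r}$. Here $e^{-V(z)}=\bar q_s(a,z)\bar q_{m-s}(z,b)$,
$$\chi_2(z)=sH\Big(\frac{|z-a|}s\Big)+(t-s)H\Big(\frac{|z-b|}{t-s}\Big)+\frac{(z-b)^2}2\Big(\frac1{m-s}-\frac1{t-s}\Big),$$
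and $\chi_3$ is the same expression with $t'$ and with the function $H$ of $r=3$. On the convex hull of $W$,
$$V''\ge4/m,\qquad|\chi_r|\le CL^2/m,\qquad|\chi_r'|\le C(L/m)^{3/2},\qquad|\chi_r''|\le CL/m^2\le1/m.$$
In particular $\nu_2$ and $\nu_3$ are unimodal.

(i) Let $h=\lceil CL^{3/2}m^{-1/2}\rceil$ with $C$ large. The bounds on $V''$ and $\chi_r'$ show that $\nu_3(z-h)/\nu_2(z)$ and $\nu_2(z-h)/\nu_3(z)$ are nondecreasing. Hence the quantiles of $\nu_2$ and $\nu_3$ differ by at most $h$.

Let $e^{-L}\le u\le1/2$. By (\ref{munu}) and $e^{-3L}\le u/m$, the $u$-quantile of $\mu_r$ lies between the quantiles of $\nu_r$ at the levels $(1\pm CL/m)u$. By unimodality every atom of $\nu_r$ in this range has mass at least $u/(2|W|)$. The range therefore has length at most $1+C|W|L/m\le1+CL^{3/2}m^{-1/2}$. For $u>1/2$ use upper tails in the same way.

(ii) We may assume $L^5\le m$. Then both $\mu_2$ and $\mu_3$ equal $\nu_2e^{O(L^2/m)}$ on $W$, and $z\in W$. Sum over the side of $z$ facing away from the mode of $\nu_2$. This shows that the two distribution functions differ, at $z-1$ and at $z$, by at most
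$$C(L^2/m)|W|\mu_2(z)+2e^{-3L}\le CL^{5/2}m^{-1/2}\mu_2(z).$$
Given $z_2=z$, the variable $U$ is uniform on an interval of length $\mu_2(z)$, and (ii) follows. \eop

\subsection{The construction}

Divide the indices of the cycles into the {\it groups} $\{2^i,\ldots,2^{i+1}-1\}$, $i\ge0$. A {\it cycle block} $I$ is a group, or a set obtained from a group by repeated halving. Its durations in $X$ and $Y$ are $\rho_I$ and $\rho_I'$, and we put
$$\Delta_I=|\rho_I-\rho'_I|,\qquad R_I=1+|I|^2/\rho_I.$$
A {\it bridge block} $J$ is a pair of bridges: a piece of $X$ from $a$ to $b$ of duration $t$, and a piece of $Y$ from $a'$ to $b'$ of duration $t'$. We put
$$m=m_J=\min(t,t'),\qquad\Delta=\Delta_J=|t-t'|,\qquad D_J=\max(|a-a'|,|b-b'|).$$
The two walks are generated as follows, with fresh independent randomness at every operation.
\begin{enumerate}
\item For each group $I$, take $\rho_I,\rho'_I$ to be the quantiles of their laws at a common uniform variable.
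\item For a cycle block with $|I|\ge2$, take the durations of its first half to be the conditional quantiles, given $\rho_I$ and $\rho_I'$ respectively, at a common uniform variable.
\item For a single cycle choose one leg for both walks. Choose the two sojourn times from their conditional laws. The two bridges from 1 to 1 form a bridge block.
\item Cut a bridge block with $m\ge2$ into two, at time $\lfloor m/2\rfloor$ from its beginning. The heights there are $Q_2(a,b,t;U_J)$ and $Q_3(a',b',t';U_J)$, with $U_J$ uniform. If $m<2$, the block is {\it terminal}, and its two bridges are sampled independently.
\end{enumerate}
Each walk is generated from its own conditional distributions, so each has the correct law.

In Step 4 the values of $m$ for the two children lie in $[m/4,3m/4]$. The left child has $\Delta=0$, and the right child inherits $\Delta$. Put
$$e_J=|Q_2(a,b,t;U_J)-Q_3(a,b,t';U_J)|$$
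if $m\ge2$ and $\Delta\le m/2$; both bridges then exist, since $|a-b|\le2t\le3t'$. Otherwise put $e_J=3m$. We always have $e_J\le3m$. By (\ref{mono}), or trivially in the second case, the heights at the cut differ by at most $D_J+e_J$. Hence
\begin{equation}\label{DJ}
D_J\le\sum_{J'\text{ ancestor of }J}e_{J'},
\end{equation}
where the sum is over bridge blocks.

\begin{lemma}
Let $L=A\log n$ with a large constant $A$. There is an event $\Omega_n$ of probability $1-O(n^{-10})$ on which the following hold for the first $2n$ cycles and the blocks they contain.

{\rm(a)} These cycles end before time $n^{30}$. All sojourn times and all $R_I$ are at most $L$. Corresponding cycles, and corresponding bridges, begin and end at times differing by at most $L/2$.

{\rm(b)} $\big||X(t)|-|X(s)|\big|\le(L|t-s|/2)^{1/2}$ for all grid times $s,t\le n^{30}$.

{\rm(c)} $D_J\le CL$ and $e_J\le CL$ for all bridge blocks.

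\noindent Moreover, for each $\alpha\ge1$, almost surely as $K\to\infty$,
\begin{equation}\label{mom}
\sum_{I\subset\{1,\ldots,K\}}(R_I+\Delta_I)^\alpha+\sum_{i\le K}(1+\Delta^{(i)})^\alpha=O(K),
\end{equation}
where $I$ runs over cycle blocks and $\Delta^{(i)}$ is the value of $\Delta$ for the $i$-th pair of bridges.
\end{lemma}

\pf{Proof} Carry out Steps 1 and 2 also for the stable laws $f_k$, with the same uniform variables. This gives numbers $\sigma_I$. Put $\vartheta_I=\rho_I-|I|-\sigma_I$. By Lemma 2.4, $|\vartheta_I|\le CR_I$ for a group. By that lemma and (\ref{slope}), the halves $I_1,I_2$ of any block $I$ satisfy
\begin{equation}\label{rec}
\vartheta_{I_1}=\lambda\vartheta_I+e,\qquad\vartheta_{I_2}=(1-\lambda)\vartheta_I-e,\qquad0\le\lambda\le1,\quad|e|\le C(R_{I_1}+R_{I_2}).
\end{equation}
Thus the cumulative error at the middle of $I$ is $e$ plus a convex combination of the cumulative errors at its two ends.

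Note that $R_I\le4\min(R_{I_1},R_{I_2})$. It follows that $|\sum_{l\le i}\vartheta_{\{l\}}|\le C\sum R_I$, where the last sum is over the groups preceding $i$, the block $\{i\}$, and the siblings of the blocks containing $i$. These $O(\log n)$ blocks are disjoint, so their $R_I$ are independent. By (\ref{hoef}), $\bp(R_I>1+z)\le2e^{-z/6}$. Chernoff's bound now shows that the cumulative error is at most $C\log n$, except with probability $n^{-12}$. The same argument applies to $Y$, with the same $\sigma_I$. Sojourn times have exponential tails and $\bp(\rho_1>t)\le Ct^{-1/2}$, so (a) follows.

Statement (b) follows from (\ref{hoef}). On (a) there are $O(n^{30})$ bridge blocks, so we may also require that all $U_J$ lie in $[e^{-L},1-e^{-L}]$. Lemma 2.5(i) then gives $e_J\le C(1+L^{3/2}m^{-1/2})$ if $m\ge L/c_0$, while $e_J\le3m$ for smaller $m$. A chain of ancestors has length $O(\log n)$, and $m$ decreases geometrically along it. So the sum in (\ref{DJ}) is $O(L)$, which proves (c).

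For (\ref{mom}), consider a group of $K$ cycles, and let $\|\cdot\|_k$ be the $\ell^\alpha$ norm over its blocks of $k$ cycles. By Chebyshev's inequality,
$$\|R\|_k^\alpha\le CK/k+K^{3/4}\le CKk^{-1/4}\qquad\text{for }k=1,2,4,\ldots,K,$$
except with probability $O(K^{-1/2}\log K)$. This is summable over the groups. By (\ref{rec}), $\|\vartheta\|_k\le\|\vartheta\|_{2k}+C\|R\|_k$, whence $\|\vartheta\|_k^\alpha\le CKk^{-1/4}$. The same holds for the errors $\vartheta'_I$ of $Y$, and $\Delta_I=|\vartheta_I-\vartheta'_I|$. Summing over $k$ and over the groups bounds the first sum in (\ref{mom}). The bound for the second follows from the law of large numbers, as $\Delta^{(i)}$ is at most $1+\Delta_{\{i\}}$ plus the two sojourn times. \eop

\pf{Proof of Theorem 2.1} On $\Omega_n$ every time $t\le n$ is within $O(L)$ of the beginning, in $X$, of some bridge block. That block begins in $Y$ at most $L$ time units earlier or later. At these two moments the walks are on the same leg and at distance at most $CL$. Both walks have bounded speed, so $|X(t)-Y(t)|\le CL$. By the Borel--Cantelli lemma, $|X(t)-Y(t)|=O(\log t)$ a.s.

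Now sample $\bs$ given $X$ according to (\ref{XS}), and $\tilde\bb$ given $Y$ according to Lemma 2.1. Rescaling gives the theorem. \eop

The next bound is the classical argument of Erd\H os--R\'enyi type \cite{ER}.

\begin{thm}
In every coupling, $\liminf_{n\to\infty}(\log n)^{-1}\max_{k\le n}|\bs_k-\bb(k)|\ge1/10$ a.s.
\end{thm}

\pf{Proof} Let $k=\lfloor(\log n)/10\rfloor$ with $n$ large. Given the past of $\bb$, its height increases by at least $3k$ over the next $k$ time units with probability at least $\Phi(-3\sqrt k)\ge n^{-1/2}$. Almost surely, for all large $n$, this happens on one of the intervals $[ik,(i+1)k]\subset[0,n]$. The height of $\bs$ increases there by at most $k$, so the distance is at least $k$ at one endpoint. \eop

\section{Local times}

A {\it site} is a point $u$ of integer height. Let $\xi(u,n)=\#\{1\le k\le n:\bs_k=u\}$. Let $\eta(u,t)$ be the limit, as $\varepsilon\to0$, of $(2\varepsilon)^{-1}$ times the time in $[0,t]$ that $\bb$ spends within distance $\varepsilon$ of $u$. We show that the gain in Theorem 2.1 costs nothing for local times.

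\begin{thm}
In the coupling constructed for Theorem {\rm2.1}, as $n\to\infty$,
$$\max_{k\le n}\sup_u|\xi(u,k)-\eta(u,k)|=O(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4})\quad a.s.$$
\end{thm}

The proof writes the difference of the local times of $X$ and $Y$ as a martingale indexed by the blocks. The two walks live on the same lattice, so most $e_J$ vanish, and this keeps the quadratic variation of order $\phi_n$.

\subsection{Estimates for blocks}

By monotonicity we may let $n$ run through the powers of 2. Kesten's law \cite{K} states that for the simple symmetric walk, and for Brownian motion, both the local time at zero and the maximal local time, divided by $\phi_n$, have upper limit $\sqrt2$ a.s. Hence, almost surely, a spider walk visits each height $O(\phi_n)$ times by time $n$, uniformly in the height. The same is true of $X$ at grid times, and $X$ begins $O(\phi_n)$ cycles by time $n$.

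For a block and a height $x\ge1$, consider the expected time that $X$ spends at height $x$ in the block, given the durations and, for a bridge block, the endpoints. Let $\delta(x)$ be this quantity minus the same quantity for $Y$. Fix $\varepsilon=1/100$ and a large constant $m_0$.

\begin{lemma}
{\rm(i)} For every cycle block, $|\delta_I(x)|\le C(R_I+\Delta_I)^{20}$.

{\rm(ii)} Let $J$ be a bridge block with $m\ge m_0$, $\Delta\le m^\varepsilon$, $D_J\le m^\varepsilon$ and $|a-b|\le m^{1/2+\varepsilon}$. Then $|\delta_J(x)|\le Cm^{1/5}$. Moreover, $|\delta_J(x)|\le C/m$ if $|x-a|>m^{0.53}$, and $\delta_J(x)=0$ if $|x-a|>7m$.
\end{lemma}

\pf{Proof} (i) Since $|\delta_I|\le\rho_I+\Delta_I$, we may assume that $\rho_I$ is large and $R_I+\Delta_I\le\rho_I^{1/20}$. Put $k=|I|$, $t=\rho_I-k$ and $\ell=k+2x-1$. Splitting a cycle at a visit to $x$ and using (\ref{hit}), we find that the expected time at $x$ is
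$$2kP_{k,2x-1}(t+1/r)/P_{k,0}(t).$$
For $Y$ the argument $t$ is shifted by $\pm\Delta_I$. If $\ell\le t^{11/20}$, then by Lemma 2.2 the expectation is $2\ell e^{-(\ell^2-k^2)/(2t)}(1+O(t^{-4/5}))$ for both walks. If $\ell>t^{11/20}$, then for both walks the numerator is at most $Ck\exp(-ct^{1/10})$ by (\ref{hoef}), and the denominator is at least $ct^{-3/2}\exp(-Ct^{1/20})$. In either case $|\delta_I(x)|\le C$.

(ii) Put $R=m^{2\varepsilon}$. By Lemma 2.3 both conditioning events have probability at least $cm^{-3/2}e^{-CR}$. Together with (\ref{hoef}) and the bounded speed, this proves the last sentence of (ii).

For a time $s$ counted from the beginning of $J$, let $s_*=\min(s,m-s)$. Times with $s_*<m^{1/5}$ contribute $O(m^{1/5})$ to $\delta_J$, so let $s_*\ge m^{1/5}$. If $|x-a|>R\sqrt s$ or $|x-b|>R\sqrt{m-s}$, the same two estimates show that each bridge is at $x$ at time $s$ with probability $O(m^{-2})$.

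In the remaining case put $\hat q_t(a,b)=\bar q_t(a,b)/(ab)$. With $y=2ab/t$,
$$\partial_a\log\hat q_t(a,b)=\frac{b-a}t-\frac1a\Big(1-\frac y{e^y-1}\Big),$$
and the last term is at most $\min(1/a,2b/t)$ in modulus. So for $|a-b|\le CR\sqrt t$ the space derivatives of $\log\hat q_t$ are $O(R/\sqrt t)$. Its time derivative is $O(R^2/t)$. By Lemma 2.3, each of the two bridges is therefore at $x$ at time $s$ with probability
$$\frac{x^2\hat q_s(a,x)\hat q_{m-s}(x,b)}{\hat q_m(a,b)}\Big(1+O(m^{3\varepsilon}s_*^{-1/2})\Big).$$
When $x$ is increased by at most $\sqrt{s_*}/R$, this formula remains valid and its value drops by at most a constant factor. The probability is thus $O(R/\sqrt{s_*})$. Hence the two probabilities differ by $O(m^{5\varepsilon}/s_*)$, and the integral over $s$ is $O(m^{1/5})$. \eop

Call a bridge block {\it good} if $m\ge m_0$, $\Delta\le m^\varepsilon$, and the oscillation of $|X|$ in it is at most $m^{1/2+\varepsilon}$. Put $w_J=e_J$ for good blocks and $w_J=3(m+\Delta)$ for the others. For a grid time $t$ of $X$, write $t\in J$ if $t$ lies in the closed time interval that $J$ occupies in $X$. Define
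$$D(t)=1+\sum_{J\ni t}w_J.$$
By (\ref{DJ}), $D_J\le D(t)$ for $t\in J$. For $M=1,2,4,\ldots$, we say that $J$ is of {\it class} $M$ if $M\le m+1<2M$. A grid time belongs to a bounded number of blocks of each class. Sums over $t$ below are over grid times.

\begin{lemma}
For each $\alpha\ge1$, we have $\ \max_{y\ge1}\sum_{t\le n}D(t)^\alpha{\bf1}\{|X(t)|=y\}=O(\phi_n)$ a.s.
\end{lemma}

\pf{Proof} Let $n_J(y)$ be the number of grid times $t\in J$ with $t\le n$ and $|X(t)|=y$. By Minkowski's inequality it suffices to show that, almost surely for large $n$,
\begin{equation}\label{class}
\sum_{J\text{ of class }M}w_J^\alpha\,n_J(y)\le C\phi_nM^{-1/50}\qquad\text{for all $M$ and $y$.}
\end{equation}
We use the standard fact that adapted variables $0\le V_i\le b$ satisfy
\begin{equation}\label{bern}
\bp\Big(\sum V_i>2\sum\be(V_i\mid{\cal F}_{i-1})+5b\log n\Big)\le n^{-5},
\end{equation}
which follows from $e^x\le1+2x$ on $[0,1]$. There are three kinds of blocks.

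\smallskip
{\it Blocks with $\Delta>m^\varepsilon$ or $m<m_0$.} The $i$-th cycle contains a bounded number of blocks of class $M$ with $\Delta>m^\varepsilon$, and they have $\Delta=\Delta^{(i)}$. Each contributes at most $C(1+\Delta^{(i)})^{(\alpha+2)/\varepsilon}/M$, so by (\ref{mom}) their total is $O(\phi_n/M)$. For the other blocks of this kind, $w_J$ and $M$ are bounded.

\smallskip
{\it Other blocks that are not good.} By Lemma 2.6(b) they have $M\le CL^{50}$. If $n_J(y)>0$, such a block begins at a time $t\le n$ at which $|X|$ is within $8M$ of $y$, and the oscillation of $|X|$ on $[t,t+4M]$ exceeds $(M/2)^{1/2+\varepsilon}$. Given the past of $X$, the latter event has probability at most $C\exp(-cM^{2\varepsilon})$. Apply (\ref{bern}) to each residue class of $t$ modulo $4M$. The number of such times is then at most $CM\phi_n\exp(-cM^{2\varepsilon})+CML$. Each contributes $O(M^{\alpha+1})$, so the total is $O(\phi_n/M)$.

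\smallskip
{\it Good blocks.} Condition on the $\sigma$-field $\cal G$ generated by Steps 1--3 and the whole path $X$. The $U_J$ remain independent, and each is uniform on the interval that produces the observed height $z$ at the cut. For a good block, Lemma 2.3 shows that this interval has length at least $cm^{-3}\exp(-Cm^{2\varepsilon})\ge\exp(-m^{3\varepsilon}/2)$.

Apply Lemma 2.5 with $m^{3\varepsilon}$ in place of $L$. Part (ii) gives $\bp(e_J\ne0\mid{\cal G})\le Cm^{-1/3}$. Part (i) gives $e_J\le C$, except with conditional probability $2\exp(-m^{3\varepsilon}/2)$. Hence $\be(e_J^\alpha\mid{\cal G})\le Cm^{-1/3}$.

On the event in Lemma 2.6(a), only $O(n^{1/10})$ blocks with $m>n^{9/10}$ meet $[0,n]$. The probability that a good one among them has $e_J\ne0$ is $O(n^{-1/5})$, which is summable over powers of 2.

For $m\le n^{9/10}$ we eventually have $n_J(y)\le n^{0.46}$. This is because a simple walk visits a given height more than $z\sqrt k$ times in $k$ steps with probability at most $Ce^{-cz}$. Also $e_J\le CL$ on $\Omega_n$. Apply (\ref{bern}), conditionally on $\cal G$, to the variables $\min(e_J,CL)^\alpha n_J(y)$. Their sum is at most $C\phi_nM^{-1/3}+n^{0.47}$, which proves (\ref{class}). \eop

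\subsection{Local time on the spider}

\pf{Proof of Theorem 3.1} Let $\zeta(u,t)$ and $\zeta'(u,t)$ be the times spent at $u$ during $[0,t]$ by $X$ and $Y$. We first prove that
\begin{equation}\label{lazyloc}
\sup_{t\le n}\sup_{u\ne\bo}|\zeta(u,t)-\zeta'(u,t)|=O((\phi_n\log n)^{1/2})\quad a.s.
\end{equation}
It suffices to consider integers $t\le n$ and sites $u=(x,j)$ with $x\le3n$.

Perform the construction group by group, depth first and from left to right. Just before a block is treated, its time intervals in both walks are known. Let ${\cal B}_t$ be the family of blocks, of either type, that end by time $t$ in both walks. Membership in ${\cal B}_t$ is then predictable, and $|{\cal B}_n|\le Cn$.

For a block $I$, consider the conditional expectation of the difference of the times that $X$ and $Y$ spend at $u$ in $I$. Just before $I$ is treated, it equals $p_j\delta_I(x)$ for a cycle block, and $\delta_I(x)$ or 0 for a bridge block. Let $d_I$ be the change caused by treating $I$. The $d_I$ are martingale differences. For a terminal block, $|d_I|\le2(m+\Delta)$. For any other block, $|d_I|$ is at most the sum of $|\delta(x)|$ over $I$ and its children, plus 1 if $I$ is a single cycle.

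On $\Omega_n$ all blocks of ${\cal B}_n$ satisfy $|\delta_I|+|d_I|\le Cn^{1/5}$. Indeed, Lemma 3.1 applies to the cycle blocks and to the bridge blocks with $m^\varepsilon\ge CL$, and the bound $|\delta|\le m+\Delta$ suffices for the rest. Also, on $\Omega_n$ the family ${\cal B}_t$ has $O(L)$ maximal blocks, and in each walk they cover $[0,t]$ up to a set of length $O(L)$. Telescoping inside them gives
\begin{equation}\label{mart}
\zeta(u,t)-\zeta'(u,t)=\sum_{I\in{\cal B}_t}d_I+O(Ln^{1/5}).
\end{equation}

Next we show that, uniformly in $u$,
\begin{equation}\label{qv}
\sum_{I\in{\cal B}_n}d_I^2=O(\phi_n)\quad a.s.
\end{equation}
The sum of $1+\delta_I(x)^2$ over the cycle blocks is $O(\phi_n)$, by Lemma 3.1(i) and (\ref{mom}). For a good bridge block with $D_J\le m^\varepsilon$, Lemma 3.1(ii) gives
$$\delta_J(x)^2\le C\sum_{t\in J}\Big(m^{-3/5}{\bf1}\big\{\big||X(t)|-x\big|\le2m^{0.53}\big\}+m^{-3}{\bf1}\big\{\big||X(t)|-x\big|\le8m\big\}\Big).$$
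The blocks of this kind in class $M$ contribute $O(\phi_nM^{-0.07})$, which is summable over $M$.

Any other bridge block, in particular any terminal one, satisfies $m+\Delta+D_J\le CD(t)^{100}$, where $t$ is its starting time in $X$. At most $CD(t)^{100}$ such blocks start at $t$. For each of them $\delta_J(x)$, and also $d_J$ if $J$ is terminal, is bounded by $2(m+\Delta)$ and vanishes unless $||X(t)|-x|\le D_J+3(m+\Delta)$. Their contribution is therefore at most
$$C\sum_{t\le n}D(t)^{500}\big(1+\big||X(t)|-x\big|\big)^{-2}=O(\phi_n)$$
by Lemma 3.2. This proves (\ref{qv}).

Put $\lambda=(\log n/\phi_n)^{1/2}$ and $d_I^*=\max_u|d_I|$, and let
$$\Gamma_t=\sum_{I\in{\cal B}_t}\be\big(\lambda d_I^*{\bf1}\{\lambda d_I^*>1\}\,\big|\,\text{the construction before }I\big).$$
In ${\cal B}_n$ we always have $d_I^*\le2n$, and on $\Omega_n$ we have $\lambda d_I^*\le1/2$ for large $n$. Hence $\be\Gamma_n=O(n^{-8})$, and $\Gamma_n\le1$ eventually. For either sign, successive conditioning gives
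$$\be\Big(e^{-\Gamma_t}\prod_{I\in{\cal B}_t}(1\pm\lambda d_I)^+\Big)\le1.$$
By Markov's inequality and the Borel--Cantelli lemma, all the $O(n^2)$ variables under this expectation are eventually at most $n^4$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we get
$$\lambda\Big|\sum_{I\in{\cal B}_t}d_I\Big|\le\lambda^2\sum_{I\in{\cal B}_n}d_I^2+4\log n+1.$$
Together with (\ref{mart}) and (\ref{qv}) this proves (\ref{lazyloc}).

The passage to $\bs$ and $\bb$ uses an argument from \cite{CsH} and \cite{C2}. Suppose that each site carries an i.i.d.\ sequence $V_1,V_2,\ldots$, with a fixed nonnegative law of mean 1 and with an exponential moment. By Chernoff's bound and the Borel--Cantelli lemma,
\begin{equation}\label{iid}
V_1+\cdots+V_i=i+O((\phi_n\log n)^{1/2})\quad a.s.,
\end{equation}
uniformly in $i\le C\phi_n$ and in sites of height at most $Cn$. We apply this three times.

First take the sojourn times at $\bo$. The numbers of cycles begun by $X$ and by $Y$ before any $t\le n$ differ by $O(L)$, so (\ref{lazyloc}) extends to $u=\bo$.

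Next take the holding times of $Y$ at $u$, and the local times that $\tilde\bb$ gains at $u$ during the successive skeleton steps from $u$. The latter are standard exponential variables. The local times of $Y$ and $\tilde\bb$ are thus both within $O((\phi_n\log n)^{1/2})$ of the number of visits of their common skeleton. The time shift in Lemma 2.1 adds only $O(\log n)$. After rescaling, this proves the theorem at sites of even height.

Finally, let $x\ge1$, and let $V_i$ be the number of visits of a spider walk to $(x+1,j)$ between its $i$-th and $(i+1)$-st visits to $(x,j)$. Then
\begin{equation}\label{V}
\bp(V_i=l)=2^{-l-1}\quad(l\ge0),\qquad\be V_i=1,\qquad{\rm Var}\,V_i=2.
\end{equation}
By (\ref{iid}), the values of $\xi$ at these two sites differ by $O((\phi_n\log n)^{1/2})$. The same holds for $\eta$, by comparison with the skeleton of $\bb$ as in the previous paragraph. This settles the odd heights. \eop

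On the line, lower bounds for approximations of local time were studied by Cs\"org\H o and Horv\'ath \cite{CsH} and by Khoshnevisan \cite{Kh}. It is deduced from \cite{CsH} in \cite{C2} that the rate above is exact for the Skorokhod embedding. The next theorem covers every coupling. It rests on the known fact, visible in Theorems 2.5 and 2.6 of \cite{C2}, that the spatial increments of $\xi$ and $\eta$ have different variances.

\begin{thm}
In every coupling, $\limsup_{n\to\infty}(\phi_n\log n)^{-1/2}\sup_u|\xi(u,n)-\eta(u,n)|>0$ a.s.
\end{thm}

\pf{Proof} Fix a leg $j$ with $p_j>0$, write $x$ for $(x,j)$, and put $b_k=(k\log k)^{1/2}$. By (\ref{V}) and the maximal form of Chernoff's bound, for large $k$,
$$\bp\Big(\max_{i\le1.02k}(V_1+\cdots+V_i-i)>1.55\,b_k\Big)\le k^{-0.58}.$$
Sum over $x\le\sqrt k$ and use the Borel--Cantelli lemma along $k=\lceil1.001^l\rceil$. Almost surely, for all large $k$, all $1\le x\le\sqrt k$ and all $n$,
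\begin{equation}\label{up}
\xi(x,n)\le1.02k\quad\text{implies}\quad\xi(x+1,n)-\xi(x,n)\le1.6\,b_k.
\end{equation}

Let $t_k$ be the first time at which $\eta(\bo,\cdot)$ exceeds $k/(2p_j)$. The excursions on leg $j$ before $t_k$ have the law of the positive excursions of a Brownian motion run until its local time at zero is $k$. By the second Ray--Knight theorem (\cite{RY}, Chapter XI), $x\mapsto\eta(x,t_k)$ is a squared Bessel process of dimension 0 started at $k$. Until it vanishes, therefore,
$$\eta(x,t_k)^{1/2}=\sqrt k+W(x)-\frac12\int_0^x\eta(y,t_k)^{-1/2}\,dy$$
with a Wiener process $W$. With probability $1-O(k^{-2})$ the following three events all occur:
\begin{itemize}
\item $|W|\le k^{1/3}$ on $[0,\sqrt k]$;
\item $W(x+1)-W(x)\ge0.95\sqrt{\log k}$ for some integer $x\in[\sqrt k/2,\sqrt k-1]$ (each $x$ has probability at least $k^{-0.46}$, independently);
\item $|\bb|<\sqrt k/2$ on $[t_k,t_k+1]$.
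\end{itemize}
For this $x$ and $n=\lceil t_k\rceil$ we have $\eta(x,n)\sim k$ and $\eta(x+1,n)-\eta(x,n)\ge1.85\,b_k$. By (\ref{up}), almost surely for all large $k$, the error at time $n$ is at least $0.1\,b_k$ at $x$ or at $x+1$. By Kesten's law, $k\ge p_j\phi_n$ for infinitely many $k$. For these $k$ we have $b_k\ge c(\phi_n\log n)^{1/2}$. \eop

\section{Occupation times}

Let $T(j,n)$ be the number of $k\in\{1,\ldots,n\}$ for which $\bs_k$ lies on leg $j$. Let $Z(j,t)$ be the time that $\bb$ spends on leg $j$ during $[0,t]$.

\begin{thm}
In the coupling constructed for Theorem {\rm2.1}, as $n\to\infty$,
$$\max_j|T(j,n)-Z(j,n)|=O((n\log\log n)^{1/2})\quad a.s.$$
In every coupling, $\limsup_{n\to\infty}\phi_n^{-1}\max_j|T(j,n)-Z(j,n)|\ge\sqrt2/N$ a.s.
\end{thm}

\pf{Proof} We pass from $\bs$ to $X$, then to $Y$, then to $\tilde\bb$. The points $\bs_{2k}$ and $\bs_{2k+1}$ are on the same leg unless $\bs_{2k}=\bo$. So $T(j,n)$ is four times the time spent by $X$ on leg $j$ before $n/4$, up to an error $O(\phi_n)$.

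Corresponding cycles of $X$ and $Y$ use the same leg. By Lemma 2.6, the times that these walks spend on leg $j$ before $n/4$ differ by at most
$$\sum_{i\le C\phi_n}(1+\Delta^{(i)})+O(\log n)=O(\phi_n).$$

Among the first $k\le Cn$ steps of the common skeleton of $Y$ and $\tilde\bb$, consider those that start on leg $j$. In each process their durations are i.i.d.\ with mean 1 and finite variance. By the law of the iterated logarithm, both total durations are within $O(\phi_n)$ of the number of these steps. The steps that start at the body last $O(\phi_n)$ in total, and the time shift in Lemma 2.1 is $O(\log n)$. Rescaling proves the first claim.

For the second, note that $\sum_j(Z(j,n)-T(j,n))=\xi(\bo,n)$ in any coupling, and apply Kesten's law. \eop

\end{document}
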